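# Sharp Schauder estimates and the boundary profile for integral equations with zero order kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Dirichlet problem for operators whose kernels are comparable to $|y|^{-N}$, including the logarithmic Laplacian. We prove the Schauder estimate conjectured by Chang-Lara and Saldaña, for merely measurable kernels and in every bounded open set with porous boundary. In the same generality we find an explicit function $V$ giving the exact boundary decay, and the optimal modulus of continuity of $u/V$. For variable coefficients we prove an isomorphism theorem. For coefficients that are only measurable, we show that the optimal log-Hölder exponent is $2\lambda/(\lambda+\Lambda)$.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge1$, be bounded and open. Put $d(x)=\operatorname{dist}(x,\partial\Omega)$ for $x\in\mathbb R^N$, and $\sigma=|S^{N-1}|$. We consider

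$$Lu(x)=\int_{B_1}\big(u(x)-u(x+y)\big)\frac{K(x,y)}{|y|^N}\,dy,\qquad 0<\lambda\le K\le\Lambda, \tag{1.1}$$

with $K$ Borel measurable. No symmetry of $K$ is assumed.

Let $\ell(r)=(1+\log_+(1/r))^{-1}$. Let $\mathcal L^\alpha(E)$ be the space of bounded functions on $E$ with modulus of continuity $C\ell^\alpha$. Write $\Delta_hu=u(\cdot+h)-u$. For $\alpha>0$ and $\beta\in\mathbb R$ set

$$\|u\|_{0,\beta}=\sup_\Omega\frac{|u|}{\ell(d)^\beta},\qquad [u]_{\alpha,\beta}=\sup_{\substack{x\in\Omega\\0<|h|\le d(x)/2}}\ell(d(x))^{\alpha-\beta}\,\frac{|\Delta_hu(x)|}{\ell(|h|)^\alpha}.$$

Their sum $\|u\|_{\alpha,\beta}$ defines a Banach space $\mathcal L^\alpha_\beta$ of functions on $\Omega$, which we extend by zero.

### 1.1. Best previous results

- **Classical solvability.** Chang-Lara and Saldaña [CS, Theorem 1.3] assume that $K=K(y)$, that $|DK(y)|\le\Lambda/|y|$, and that $\Omega$ is Lipschitz with a uniform exterior ball condition. They prove a Fredholm alternative with data in $L^\infty\cap\mathcal L^1_{-1}$ and solutions in $\mathcal L^a(\mathbb R^N)\cap\mathcal L^{1+a}_0$, for some small $a>0$. They conjecture that $[u]_{1+\alpha,0}\le C(\|f\|_\infty+[f]_{\alpha,-1})$; see also their first open problem.

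- **Boundary decay.** For the logarithmic Laplacian $L_\Delta$, Hernández-Santamaría, López Ríos and Saldaña [HLS], improving on Chen and Weth [CW], prove $|u|\le C\ell(d)^{1/2}$ under an exterior ball condition. They prove a Hopf lemma under an interior ball condition. For isotropic Lévy processes in $C^{1,1}$ sets see [KiM, BGR].

- **Fine boundary regularity.** For $L_\Delta$ in $C^{1,1}$ domains, Sen [S, Theorem 1.1] proves $u/\ell(d)^{1/2}\in\mathcal L^a(\overline\Omega)$ for some $a\in(0,\frac12)$. This is an analogue of the theorem of Ros-Oton and Serra [RS].

- **Interior regularity.** For bounded data and measurable $K(x,y)$, solutions lie in $\mathcal L^a_{\rm loc}$ for some $a>0$. This is due to Kassmann and Mimica [KM]; see [CS] for kernels that are not even. For $L_\Delta$ and $f\in C^s$, Biswas, Roy, Sen and Sharma [BRSS] obtain the local modulus $r^s\ell(r)^a$ for some $a\in(0,1)$, with no boundary condition.

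### 1.2. New results

Our geometric hypothesis is an Aikawa-type condition: for some $\varepsilon\in(0,1)$,

$$\int_{B_r(x)}d^{-\varepsilon}\le Cr^{N-\varepsilon}\qquad(x\in\mathbb R^N,\ 0<r\le2). \tag{P}$$

Lipschitz sets satisfy (P) for every $\varepsilon<1$. More generally, (P) holds whenever $\partial\Omega$ is porous, meaning that every ball of radius $r\le2$ contains a ball of radius $cr$ missing $\partial\Omega$. Indeed, for $n$ large, among the $n^N$ congruent subcubes of any cube $Q$ of side $s\le4$ there is one on which $d\ge s/n$. Iterating gives $|Q\cap\{d<sn^{-i}\}|\le(1-n^{-N})^i|Q|$, and hence (P) for small $\varepsilon$. Thus cusps, slits and the Koch snowflake are allowed.

When $K=K(y)$, put $k(y)=K(y)|y|^{-N}1_{B_1}(y)$ and

$$\mathcal Au=Lu+c_0u-j*u,\qquad c_0\in\mathbb R,\quad j\in BV_{\rm loc}(\mathbb R^N).$$

This class contains the two main examples of [CS]:

- $L_\Delta$, with $K=2/\sigma$ and $j=(2/\sigma)|y|^{-N}1_{|y|>1}$;
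- the logarithmic Schrödinger operator $(I-\Delta)^{\log}$, where $j$ is the restriction of its positive kernel to $|y|>1$ and $c_0=\int j$.

A *solution* of $\mathcal Au=f$ is a bounded function that vanishes off $\Omega$ and satisfies the equation in $\mathcal D'(\Omega)$. Bounded weak solutions are solutions in this sense. A solution is *classical* if it is locally Dini continuous in $\Omega$ and the equation holds at every point of $\Omega$.

The boundary profile is defined by

$$\Phi(r)=1+\int_{|y|>r}k,\qquad V(x,r)=\exp\Big(-\int_{|y|>r,\ x+y\notin\Omega}\frac{k(y)}{\Phi(|y|)}\,dy\Big),\qquad V(x)=V(x,0).$$

Note that $\Phi\asymp1/\ell$. Let $\omega_f(r)=\sup\{|f(x)-f(z)|:x,z\in\Omega,\ |x-z|\le r\}$.

**Theorem 1.** *Assume (P) and $K=K(y)$. Exactly one of the following holds:*

1. *for every bounded $f$, the equation $\mathcal Au=f$ has a unique solution, and $\|u\|_\infty\le C\|f\|_\infty$;*
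2. *the equation $\mathcal Au=0$ has a nonzero classical solution.*

*The first holds for $L$ and for $(I-\Delta)^{\log}$. In either case, every solution with bounded $f$ is continuous in $\Omega$ and satisfies the following, where $F=\|f\|_\infty+\|u\|_\infty$.*

**(a)** *For every $\alpha>0$, $\ \|u\|_{1+\alpha,0}\le C(F+[f]_{\alpha,-1})$.*

**(b)** *For all $x\notin\partial\Omega$ and all $h$,*
$$|\Delta_hu(x)|\le C\ell(|h|)\,\omega_f(|h|)+CF\big(|h|/d(x)\big)^\varepsilon .$$
*Hence $u$ is classical if $\int_0^1\omega_f(r)\ell(r)\frac{dr}r<\infty$. If merely $f\in C(\overline\Omega)$, the equation holds at every point of $\Omega$ as a principal value.*

**(c)** *$|u|\le CFV$ in $\Omega$. The solution of $L\tau=1$ satisfies $\tau\asymp V$. If $f\ge0$, $j\ge0$ and $u>0$ in $\Omega$, then $\inf_\Omega u/V>0$.*

**(d)** *For $x,z\in\Omega$,*
$$\Big|\frac{u(x)}{V(x)}-\frac{u(z)}{V(z)}\Big|\le CF\,\frac{\ell(|x-z|)}{V(x,|x-z|)}.$$
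*For every pair with $0<|x-z|\le\frac12\min(d(x),1)$, some solution attains this bound up to a constant.*

Part (a) proves the conjecture of [CS]. For the Dirichlet problem in Lipschitz sets, part (b) improves the modulus $r^s\ell(r)^a$ of [BRSS] to $r^s\ell(r)$.

**Corollary 2.** *In the setting of Theorem 1 the following hold.*

**(i) Wiener test.** *All solutions with bounded data tend to $0$ at $z\in\partial\Omega$ if and only if*
$$\int_{B_1(z)\setminus\Omega}\frac{\ell(|y-z|)}{|y-z|^N}\,dy=\infty .$$

**(ii) Corners.** *Suppose $K$ is homogeneous of degree $0$, and $\Omega$ coincides with an open cone $\Gamma$ near the vertex $0\in\partial\Omega$. Then on $\{x\in\Omega:d(x)\ge c|x|\}$,*
$$V(x)\asymp\ell(|x|)^{\gamma_\Gamma},\qquad \gamma_\Gamma=\int_{S^{N-1}\setminus\Gamma}K\Big/\int_{S^{N-1}}K .$$

**(iii) Smooth domains.** *If $\Omega$ is $C^{1,a}$ for some $a>0$ and $K$ is even, then $\|u\,\Phi(d)^{1/2}\|_{\mathcal L^{1/2}(\Omega)}\le CF$. In particular, for $L_\Delta$,*
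$$\|u/\ell(d)^{1/2}\|_{\mathcal L^{1/2}(\Omega)}\le CF,$$
*and this estimate fails in $\mathcal L^\alpha(\Omega)$ for every $\alpha>\frac12$.*

For example, positive solutions of $L_\Delta u=f\ge0$ decay nontangentially like $\ell^{3/4}$ at the corner of a square. At the re-entrant corner of an L-shaped domain they decay like $\ell^{1/4}$. Part (iii) gives the optimal exponent in Sen's theorem.

For variable coefficients, set

$$\kappa=\liminf_{r\to0}\inf_{z\in\partial\Omega}\frac{|B_r(z)\setminus\Omega|}{|B_r|},\qquad \gamma=\frac{\lambda\kappa}{\lambda\kappa+\Lambda(1-\kappa)}.$$

Lipschitz sets have $\kappa>0$.

**Theorem 3.** *Assume (P) and $\kappa>0$. Let $\alpha>0$ and $\sup_y[K(\cdot,y)]_{\alpha,0}<\infty$. Then*
$$L:\mathcal L^{1+\alpha}_\beta\to\mathcal L^\alpha_{\beta-1}$$
*is an isomorphism for every $0\le\beta<\gamma$. In general the threshold $\gamma$ cannot be increased.*

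So the gain is exactly one power of $\ell$. The case $\beta=0$ gives bounded solutions for data as large as $1/\ell(d)$, which answers the second open problem of [CS] for these sets.

The next statement is the direct strengthening of [CS, Theorem 1.3], which follows from the case $\alpha=1$.

**Corollary 4.** *Assume (P), $\kappa>0$ and $K=K(y)$. Let $\alpha>0$ and $0<\beta<\gamma$, and put*
$$X=\mathcal L^\beta(\mathbb R^N)\cap\mathcal L_0^{1+\alpha},\qquad Y=L^\infty\cap\mathcal L^\alpha_{-1}.$$
*For every compact linear $T:X\to Y$, exactly one of the following holds. Either $(L+T)u=f$ has a unique classical solution $u\in X$ for every $f\in Y$, with $\|u\|_X\le C\|f\|_Y$, or $(L+T)u=0$ has a nonzero solution in $X$.*

Finally, we find the optimal exponent in the Kassmann–Mimica estimate for the class (1.1).

**Theorem 5.** *Let $\lambda<\Lambda$ and $\alpha_*=2\lambda/(\lambda+\Lambda)$. Let $u$ be bounded in $\mathbb R^N$ and locally Dini continuous in $B_1$. Then for every operator (1.1),*
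$$\|u\|_{\mathcal L^{\alpha_*}(B_{1/2})}\le C(N,\lambda,\Lambda)\Big(\|u\|_\infty+\sup_{B_1}|Lu|\Big).$$
*The estimate fails for every larger exponent.*

The kernels showing optimality in Theorem 5 are not even, and we do not claim optimality within the class of even kernels.

The only outside results we use are the Riesz–Schauder theorem and the method of continuity [GT, Chapter 5]. Constants $c,C>0$ may depend on $N,\lambda,\Lambda,\Omega,c_0,j$, the exponents, and the seminorm of $K$ in Theorem 3.

## 2. Preliminaries

Condition (P) is assumed in Sections 2–7. It implies $|\partial\Omega|=0$. We write $u^\delta$ for a standard mollification at radius $\delta$, and $L_r$ for the operator (1.1) with the integral restricted to $|y|>r$.

We use freely that $\ell$ is nondecreasing, that $\ell(r)/r$ is nonincreasing, that $\ell(r)\le2\ell(r^2)$, and that

$$\frac1{\ell(s)}\le\frac1{\ell(r)}+\log_+\frac rs,\qquad \int_0^r\ell(s)^{1+\alpha}\frac{ds}s=\frac{\ell(r)^\alpha}\alpha\quad(r\le1).$$

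Summing (P) over dyadic shells gives, for all $x\in\mathbb R^N$ and $r>0$,

$$\int_{r<|y|<1}\Big(1+\log\frac{|y|}r\Big)\frac{d(x+y)^{-\varepsilon}}{|y|^N}\,dy\le Cr^{-\varepsilon}. \tag{2.1}$$

In the same way, suppose $\varphi>0$ satisfies $\varphi(s)\asymp\varphi(s')$ for $s\le s'\le2s$. Then

$$\int_{r<|y|<R}\varphi(|y|)\Big(\frac{|y|}{d(x+y)}\Big)^{\varepsilon}\frac{dy}{|y|^N}\le C\int_r^R\varphi(s)\frac{ds}s\qquad(0\le 2r\le R\le1). \tag{2.2}$$

For $0<r<\rho\le1$, the function $|y|^{-N}1_{r<|y|<\rho}$ has total variation at most $C/r$. Hence every bounded $v$ satisfies

$$\Big|\int_{r<|y|<\rho}\Delta_hv(x+y)\frac{dy}{|y|^N}\Big|\le C\frac{|h|}r\|v\|_\infty . \tag{2.3}$$

**Lemma 2.1.** *There is a smooth bounded $b\ge0$ with $Lb\ge1$ in $\Omega$. Moreover, for every $c_0\in\mathbb R$ we have $(L+c_0)d^{-\varepsilon}\ge-C$ in $\Omega$.*

*Proof.* As in [CS], we use an exponential. Since $e^s-1\ge s+s_+^2/2$, we have $-Le^{tx_1}\ge(ct^2-Ct)e^{tx_1}$. Fix $t$ large and take $b=C_1-C_2e^{tx_1}$ on the unit neighbourhood of $\Omega$.

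For the second claim, split the integral at $r=\min(d(x)/2,1)$. The inner part is at least $-Cd(x)^{-\varepsilon}$, because $d$ is Lipschitz. Applying (2.1) to the outer part gives
$$(L+c_0)d^{-\varepsilon}(x)\ge d(x)^{-\varepsilon}\big(\lambda\sigma\log(1/r)-C\big).$$
The right side is bounded below in $\Omega$. ∎

**Lemma 2.2 (comparison).** *Let $M\ge0$, and let $w$ be bounded with $w\le0$ off $\Omega$. Suppose $(L+M)w\le0$ in $\Omega$, either classically or, when $K=K(y)$, in distributions. Then $w\le0$ a.e.*

*Proof.* By Lemma 2.1, $\Psi=d^{-\varepsilon}+Cb$ satisfies $L\Psi\ge1$ in $\Omega$ for $C$ large.

In the classical case, a positive supremum of $w-\delta\Psi$ would be attained in $\Omega$. At that point $0\le(L+M)(w-\delta\Psi)\le-\delta$, which is impossible.

In the distributional case, apply the same argument to $w^\delta-(1+\|w\|_\infty)(2\delta)^\varepsilon\Psi$. This function is nonpositive outside $\{x\in\Omega:d>2\delta\}$, and on that set $(L+M)w^\delta\le0$. In both cases let $\delta\to0$. ∎

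When $K=K(y)$ and $u$ is bounded and locally Dini continuous in $\Omega$, the continuous functions $L_ru$ converge locally uniformly in $\Omega$. So the pointwise $Lu$ is continuous and agrees with the distributional one.

**Lemma 2.3 (existence).** *If $K=K(y)$ and $f$ is bounded, then $Lu=f$ has a unique solution $u=Gf$, and $\|Gf\|_\infty\le C\|f\|_\infty$.*

*Proof.* Uniqueness follows from Lemma 2.2. For existence we may assume $0\le f\le1$. For small $r$ we have $L_rb\ge\frac12$ in $\Omega$. The iteration
$$v_0=0,\qquad v_{i+1}=1_\Omega\Big(f+\int_{|y|>r}v_i(\cdot+y)k(y)\,dy\Big)\Big/\int_{|y|>r}k$$
is increasing and bounded by $2b$. Its limit $u_r$ solves $L_ru_r=f$ in $\Omega$. For test functions $\varphi$, the adjoints satisfy $L_r^*\varphi\to L^*\varphi$ uniformly. So any weak-$*$ limit of $u_r$ as $r\to0$ is a solution. ∎

The next lemma is a form of the doubling of variables method, which was applied to $L_\Delta$ in [BRSS]. At a contact point, the rough kernel can be replaced by its smooth lower bound.

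**Lemma 2.4 (contact).** *Let $v$ be bounded and $w=\Delta_hv$. Let $W\ge w$ be locally integrable, with $W(x)=w(x)$, and let both functions be Dini continuous near $x$. Then for $0<r<\rho\le1$,*
$$Lw(x)\ge LW(x)+\lambda\int_{r<|y|<\rho}\frac{W(x+y)}{|y|^N}\,dy-C\frac{|h|}r\|v\|_\infty .$$

*Proof.* Since $W-w\ge0$ vanishes at $x$,
$$L(w-W)(x)\ge\lambda\int_{r<|y|<\rho}(W-w)(x+y)\,|y|^{-N}dy.$$
Now apply (2.3). ∎

## 3. Schauder estimates

In the proof of Theorem 1 we normalize $F=1$. The function $j*u$ is bounded and Lipschitz on $\Omega$, with constant $C$. Thus
$$(L+c_0)u=g:=f+j*u,\qquad \omega_g(r)\le\omega_f(r)+Cr,\qquad |Lu|\le C\ \text{ in }\Omega .$$

### Proof of Theorem 1(b)

We may assume that $|h|$ is small, since otherwise the bound $|u|\le1$ suffices. Let $0<\delta<|h|$ and put
$$w=\Delta_hu^\delta,\qquad a=\ell(|h|)\omega_f(|h|),\qquad W=a+(|h|/d)^\varepsilon .$$
The function $w/W$ is continuous and compactly supported. Suppose its maximum $S$ is positive and is attained at $x$.

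If $d(x)\le3|h|$, then $S\le C$. Otherwise $x\in\Omega$ and $(L+c_0)w(x)\le\omega_f(|h|)+C|h|$. By Lemma 2.1, $(L+c_0)W(x)\ge-C(a+|h|^\varepsilon)$. Also $W\ge c(a+|h|^\varepsilon)$ on $B_1(x)$. Lemma 2.4, applied to $SW$ with $r=|h|^{1-\varepsilon}$ and $\rho=1$, gives
$$\omega_f(|h|)+C|h|^\varepsilon\ \ge\ S\,(a+|h|^\varepsilon)\Big(\frac c{\ell(|h|)}-C\Big).$$
For small $|h|$, the right side is at least $\frac c2S(\omega_f(|h|)+|h|^\varepsilon)$. Hence $S\le C$.

Apply this to $\pm u$ and let $\delta\to0$. For each $h$, the estimate in (b) follows for a.e. $x$. Since $\omega_f\le2$, the mollifications of $u$ are locally equicontinuous in $\Omega$. So $u$ has a representative that is continuous in $\Omega$, and for it the estimate holds at every $x\notin\partial\Omega$. The criterion for being classical follows. The principal value statement is proved in Lemma 3.1 below. ∎

By this estimate and (2.1),

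$$\int_{|y|>r}|\Delta_hu(x+y)|\,k(y)\,dy\le C\qquad(x\in\mathbb R^N,\ |h|\le r\le1). \tag{3.1}$$

**Lemma 3.1.** *If $x\in\Omega$ and $0<r\le\min(1,d(x)/4)$, then $|L_ru(x)|\le C$. If $f\in C(\overline\Omega)$, then $L_ru(x)\to g(x)-c_0u(x)$ as $r\to0$.*

*Proof.* We first show that

$$|\Delta_hu(x)|\le C\ell(|h|)\qquad\text{for }|h|\le d(x)/4. \tag{3.2}$$

We may assume $s=|h|\le\frac14$. Take $\eta\in C_c^\infty(B_s(x))$ with $0\le\eta\le1$, $\eta(x)=1$ and $|\nabla\eta|\le C/s$. Let $w=\Delta_hu^\delta$ with $\delta<s$. For $z\in B_s(x)$,
$$L(\eta w)(z)=\eta(z)Lw(z)+\int\big(\eta(z)-\eta(z+y)\big)w(z+y)k(y)\,dy .$$
This is bounded by $C$: use the gradient bound on $|y|<s$ and (3.1) on $|y|>s$. At a maximum point $z$ of $|\eta w|$,
$$|L(\eta w)(z)|\ge|\eta w(z)|\int_{|y|>2s}k\ge c\,|w(x)|/\ell(s).$$
Letting $\delta\to0$ proves (3.2).

Now write
$$L_ru(x)=(g-c_0u)^r(x)+L_r(u-u^r)(x)-\int_{|y|<r}\big(u^r(x)-u^r(x+y)\big)k(y)\,dy .$$
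The last term is bounded in absolute value by $C\operatorname{osc}_{B_{2r}(x)}u$. The middle term is bounded, by (3.1) and (3.2). This proves the first claim.

By the estimate in (b) and by (2.1), the middle term is also at most $C\omega_f(r)+C(r/d(x))^\varepsilon/\ell(r)$ in absolute value. This proves the second claim. ∎

### The weighted estimate

In this subsection $K$ may depend on $x$. Fix $\alpha>0$, $0\le\beta<1$ and $h\ne0$, and put
$$W_h=\ell(|h|)^{1+\alpha}\,\ell(d)^{\beta-1-\alpha}\quad\text{on }\mathbb R^N .$$

Let $x\in\Omega$ and $\rho=\frac14\min(d(x),1)$. On $B_\rho(x)$ we have $W_h\asymp W_h(x)$ and $|\nabla W_h|\le CW_h(x)/\rho$. On all of $\mathbb R^N$ we have $W_h\le CW_h(x)\big(1+(\rho/d)^\varepsilon\big)$. Hence (2.1) gives

$$\int_{r<|y|<1}\frac{W_h(x+y)}{|y|^N}\,dy\le\frac{CW_h(x)}{\ell(r)}\quad(r\le\rho),\qquad LW_h(x)\ge-\frac{CW_h(x)}{\ell(d(x))}. \tag{3.3}$$

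**Lemma 3.2.** *Let $v$ be locally Dini continuous in $\Omega$ and vanish at distance greater than $|h|$ from $\Omega$. Suppose that*
$$|v|\le\ell(d+|h|)^\beta\ \text{ on }\mathbb R^N,\qquad |(L+c_0)\Delta_hv|\le \frac{W_h}{\ell(|h|)}\ \text{ on }\{x\in\Omega:d\ge4|h|\}.$$
*Then $|\Delta_hv|\le CW_h$, with $C$ independent of $h$ and $v$.*

*Proof.* Let $w=\Delta_hv$, and let $Q\ge7$ be a constant to be chosen. Where $\ell(d)<Q\ell(|h|)$, we have
$$|w|\le2\ell(d+2|h|)^\beta\le CQ^{1+\alpha}W_h.$$
Where $\ell(d(x))\ge Q\ell(|h|)$, we have $|h|\le e^{1-Q}\min(d(x),1)^Q\le\rho^4$. In particular, $w$ vanishes at such points outside $\Omega$.

So either $S=\sup w/W_h$ is at most $CQ^{1+\alpha}$, or it is attained at a point $x$ of the compact set $\{x\in\Omega:\ell(d(x))\ge Q\ell(|h|)\}$. In the second case, apply Lemma 2.4 to $SW_h$ with $r=|h|^{1/2}$. Since $\log(\rho/r)\ge\frac14\log(1/|h|)$, (3.3) yields
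$$\frac{W_h(x)}{\ell(|h|)}\ge SW_h(x)\Big(\frac c{\ell(|h|)}-\frac C{\ell(d(x))}\Big)-C|h|^{1/2},$$
with $c,C$ independent of $Q$. Choose $Q\ge2C/c$. Since $|h|^{1/2}\le C\ell(|h|)^\alpha\le CW_h(x)/\ell(|h|)$, we obtain $S\le C$. The same argument applies to $-v$. ∎

### Proof of Theorem 1(a)

We have $[g]_{\alpha,-1}\le[f]_{\alpha,-1}+C$. For $\delta<|h|$, the identity $(L+c_0)\Delta_hu^\delta=\Delta_hg^\delta$ holds on $\{x\in\Omega:d\ge4|h|\}$. Apply Lemma 3.2 with $\beta=0$ to $v=u^\delta/\big(C(1+[f]_{\alpha,-1})\big)$, and let $\delta\to0$. ∎

## 4. The boundary profile

Here $K=K(y)$. For a parameter $M\ge1$ we write, in this section,
$$\Phi(r)=M+\int_{|y|>r}k,\qquad H(x,r)=\int_{|y|>r,\ x+y\notin\Omega}\frac{k(y)}{\Phi(|y|)}\,dy .$$
Replacing $M$ by $1$ changes $H$ by at most $\int_0^\infty\big(\frac1{1+t}-\frac1{M+t}\big)dt=\log M$. So $e^{-H(x,0)}\asymp V(x)$ for each fixed $M$. Note also that $H(x,r)=H(x,0)$ when $x\in\Omega$ and $r\le d(x)$.

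For $0<r\le R$ and $x,z\in\mathbb R^N$ we have, with constants independent of $M$,

$$0\le\Phi(r)-\Phi(R)\le C\log\frac Rr,\qquad 0\le H(x,r)-H(x,R)\le\frac{C\log(R/r)}{\Phi(R)}, \tag{4.1}$$

$$|H(x,r)-H(z,r)|\le\frac C{\Phi(r)}\Big(\frac{|x-z|}r\Big)^\varepsilon . \tag{4.2}$$

The bounds (4.1) are immediate. For (4.2), observe that if exactly one of $x+y$ and $z+y$ lies in $\Omega$, then $d(x+y)\le|x-z|$. So the two indicator functions differ by at most $(|x-z|/d(x+y))^\varepsilon$. By (4.1), $\Phi(r)/\Phi(|y|)\le1+C\log(|y|/r)$ for $|y|>r$. Now (2.1) gives (4.2).

For $|a|\le M$ and $x\in\Omega$, define
$$E(x,r)=H(x,r)+\frac a{\Phi(\max(r,d(x)))},\qquad U_a(x)=e^{-E(x,0)},$$
and set $U_a=0$ off $\Omega$. Then $U_a\asymp V$ in $\Omega$.

**Lemma 4.1.** *The function $U_a$ is locally Hölder continuous in $\Omega$. There is $C_0\ge1$, independent of $a$ and $M$, such that for $x\in\Omega$,*
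$$\big|(L+M)U_a(x)-Me^{-a/M}-aJ(x)\big|\le C_0\big(1+J(x)\big),$$
*where*
$$J(x)=\int_{|y|>d(x)}\frac{e^{-E(x,|y|)}}{\Phi(|y|)}\,k(y)\,dy .$$

*Proof.* Write $d=d(x)$. The function $r\mapsto\Phi(r)e^{-E(x,r)}$ is locally Lipschitz, and for a.e. $r$,

$$\partial_r\big(\Phi e^{-E}\big)=-e^{-E}\Big(\int_{|y|=r,\ x+y\in\Omega}k\,dS+1_{r>d}\,\frac a\Phi\int_{|y|=r}k\,dS\Big). \tag{4.3}$$

Its value at $r=1$ is $Me^{-a/M}$. Integrating from $r<\min(d,1)$ to $1$ gives
$$\Phi(r)U_a(x)=Me^{-a/M}+aJ(x)+\int_{|y|>r,\ x+y\in\Omega}e^{-E(x,|y|)}k(y)\,dy .$$
On the other hand, $(L_r+M)U_a(x)=\Phi(r)U_a(x)-\int_{|y|>r}U_a(x+y)k(y)\,dy$. It therefore suffices to prove

$$\int_{x+y\in\Omega}\big|e^{-E(x,|y|)}-U_a(x+y)\big|\,k(y)\,dy\le C\big(1+J(x)\big). \tag{4.4}$$

Let $z=x+y\in\Omega$ and $r=|y|<1$.

*Case $r\le d/2$.* Here $E(x,r)=E(x,0)$ and $H(z,0)=H(z,d/2)$. Using (4.2) at radius $d/2$, together with (4.1), we get
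$$|U_a(x)-U_a(z)|\le C(r/d)^\varepsilon.$$
This proves the Hölder continuity. It also shows that this region contributes at most $C$ to (4.4).

*Case $r>d/2$.* Now $d(z)\le3r$, and $R=\max(r,d)$ lies in $[r,2r]$. By (4.1) and (4.2),
$$0\le H(z,0)-H(z,r)\le\frac{C\log_+(r/d(z))}{\Phi(r)},\qquad |H(z,r)-H(x,r)|\le\frac C{\Phi(r)}.$$
Since $|a|\le M\le\Phi$, we also have
$$\Big|\frac a{\Phi(d(z))}-\frac a{\Phi(R)}\Big|\le\min\Big(1,\ C\,\frac{1+\log_+(r/d(z))}{\Phi(r)}\Big).$$
So $E(z,0)-E(x,r)$ is at least $-C$, and its absolute value is at most $C(r/d(z))^\varepsilon/\Phi(r)$. Consequently
$$\big|e^{-E(x,r)}-U_a(z)\big|\le C\varphi(r)\Big(\frac r{d(z)}\Big)^\varepsilon,\qquad \varphi(r):=\frac{e^{-E(x,r)}}{\Phi(r)}\le e .$$
By (4.1), $\varphi$ satisfies the hypothesis of (2.2), uniformly in $x$, $a$ and $M$. Hence this region contributes at most
$$C\int_{\min(d,1)/2}^1\varphi(s)\frac{ds}s\le C\big(1+J(x)\big).\qquad∎$$

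### Proof of Theorem 1(c)

Take $M=6C_0$ and $a=\pm C_0$. Lemma 4.1 gives
$$(L+M)U_{C_0}\ge1,\qquad (L+M)U_{-C_0}\le2M\qquad\text{in }\Omega .$$
Since $|(L+M)u|\le C$, Lemma 2.2 yields $|u|\le CU_{C_0}\le CV$.

The function $\tau=G1$ is nonnegative, so $(L+M)\tau\ge1$ and therefore $\tau\ge U_{-C_0}/(2M)$. Thus $\tau\asymp V$.

Now suppose $f\ge0$, $j\ge0$ and $u>0$ in $\Omega$. Then $(L+|c_0|)u\ge0$. Let $Z\subset\Omega$ be a finite union of closed balls of radius less than $\frac12$ whose centres form a $\frac12$-net of $\Omega$. Then $|Z\cap B_1(x)|\ge c$ for all $x\in\Omega$, so $L1_Z\le-\lambda c$ in $\Omega\setminus Z$. For large $C$, the function $w=\tau+C1_Z$ therefore satisfies $(L+|c_0|)w\le0$ in $\Omega\setminus Z$.

Choose $t>0$ with $tw\le u$ on $Z$. The set $\Omega\setminus Z$ satisfies (P), because its boundary lies in the union of $\partial\Omega$ and finitely many spheres. Lemma 2.2 in this set gives $u\ge tw\ge t\tau$. ∎

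## 5. The quotient $u/V$ and the Fredholm alternative

From now on $\Phi$ and $H$ are taken with $M=1$, so that $V(x,r)=e^{-H(x,r)}$.

### Proof of Theorem 1(d)

For $x\in\Omega$ and $0<r\le1$, put
$$I(x,r)=\int_{|y|>r}u(x+y)k(y)\,dy,\qquad m(x,r)=\Phi(r)V(x,r),\qquad q=I/m .$$
We will show that $I$ satisfies, up to a small error, the same linear differential equation in $r$ as $m$.

**Step 1.** Let $z=x+y\in\Omega$ with $0<r=|y|<1$, and set $\mathcal R(y)=\Phi(r)u(z)-I(x,r)$. We claim that

$$|\mathcal R(y)|\le C+CV(x,r)\big(r/d(z)\big)^\varepsilon . \tag{5.1}$$

By (3.1), $|I(z,r)-I(x,r)|\le C$. Also $\Phi(r)u(z)-I(z,r)=u(z)+L_ru(z)$. So it remains to bound $L_ru(z)$.

Let $\rho=\min(r,d(z)/4)$. Lemma 3.1 gives $|L_\rho u(z)|\le C$. By part (c) and (4.2), every $\zeta\in B_{2r}(x)$ satisfies $|u(\zeta)|\le CV(\zeta,r)\le CV(x,r)$. Hence
$$|L_ru(z)-L_\rho u(z)|\le CV(x,r)\log(r/\rho)\le CV(x,r)(r/d(z))^\varepsilon .$$
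This proves (5.1).

**Step 2.** Let $\mu(r)=\int_{|y|=r,\ x+y\in\Omega}k\,dS$. By (4.3) with $a=0$, and by the definition of $\mathcal R$, we have for a.e. $r$
$$\partial_rm=-\frac\mu\Phi\,m,\qquad \partial_rI=-\frac\mu\Phi\,I-\frac1\Phi\int_{|y|=r,\ x+y\in\Omega}\mathcal R\,k\,dS .$$
Therefore
$$\partial_r\frac1m=\frac\mu{m\Phi},\qquad \partial_rq=-\frac1{m\Phi}\int_{|y|=r,\ x+y\in\Omega}\mathcal R\,k\,dS .$$
We insert (5.1) and use $V/(m\Phi)=\Phi^{-2}$. By (2.2) and the inequality $m\le\Phi$,
$$\int_0^r|\partial_sq(x,s)|\,ds\le\frac C{m(x,r)}+C\int_0^r\frac{ds}{s\,\Phi(s)^2}\le\frac C{m(x,r)} .$$

Since $q(x,1)=0$ and $m(x,1)=1$, it follows that $|q|\le C$. For small $s$, Lemma 3.1 gives $I(x,s)=\Phi(s)u(x)+O(1)$, while $m(x,s)=\Phi(s)V(x)$. So $q(x,s)\to u(x)/V(x)$ as $s\to0$, and

$$\Big|\frac{u(x)}{V(x)}-q(x,r)\Big|\le\frac C{m(x,r)} . \tag{5.2}$$

**Step 3.** Let $x,z\in\Omega$ and $r=|x-z|$. If $r>1$, then (d) follows from (c). If $r\le1$, then (4.2) gives $m(z,r)\asymp m(x,r)$ and $|m(z,r)/m(x,r)-1|\le C/\Phi(r)$. Together with (3.1), this yields
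$$|q(x,r)-q(z,r)|\le\frac{|I(x,r)-I(z,r)|}{m(x,r)}+|q(z,r)|\,\Big|\frac{m(z,r)}{m(x,r)}-1\Big|\le\frac C{m(x,r)} .$$
Combining this with (5.2) at $x$ and at $z$ proves the estimate, because $1/m(x,r)\asymp\ell(r)/V(x,r)$.

**Sharpness.** Fix $\eta\in C_c^\infty(B_1)$ with $\eta(0)=1$. For $r=|x-z|\le\frac12\min(d(x),1)$, let

$$u=\ell(r)\,\eta\big((\cdot-x)/r\big). \tag{5.3}$$

Splitting the integral at $|y|=r$ shows that $\|u\|_\infty+\|\mathcal Au\|_{L^\infty(\Omega)}\le C$. For this $u$, the left side of (d) equals $\ell(r)/V(x,r)$. ∎

### Proof of the alternative in Theorem 1

The operator $G$ is compact on $L^\infty(\Omega)$. To see this, let $\|f\|_\infty\le1$ and $\delta>0$. On $\{V<\delta\}$ we have $|Gf|\le C\delta$ by (c). On $\{V\ge\delta\}$ we have $V(x,r)\ge\delta$ for all $r$, so by (c) and (d) the functions $Gf/V$ are uniformly bounded and uniformly equicontinuous there. Hence the image of the unit ball is totally bounded.

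The equation $\mathcal Au=f$ is equivalent to $u+G(c_0u-j*u)=Gf$, so the Riesz–Schauder theorem applies. Solutions of the homogeneous equation are classical by (a).

For $\mathcal A=L$, the first alternative is Lemma 2.3. For $(I-\Delta)^{\log}$, we have $c_0=\int j$ with $j>0$ on $|y|>1$. Since $\Omega$ is bounded, $\mathcal Au=0$ implies $|(L+c_0)u|\le\theta c_0\|u\|_\infty$ in $\Omega$ for some $\theta<1$. Comparison with constants gives $\|u\|_\infty\le\theta\|u\|_\infty$, so $u=0$. ∎

## 6. Proof of Corollary 2

**(i)** The function $\tau$ is a solution of $\mathcal Au=f$ for a bounded $f$. So by Theorem 1(c), we must decide when $V(x)\to0$ as $x\to z$ in $\Omega$. The integral in (i) is comparable to $H(z,0)$.

If it diverges, then (4.2) gives $V(x)\le V(x,|x-z|)\le CV(z,|x-z|)\to0$.

Suppose it converges. Since $\sum_i\ell(2^{-i})=\infty$, the set $\Omega$ fills at least half of $B_{2r}(z)\setminus B_r(z)$ along a sequence $r\to0$. By (P) and Chebyshev's inequality, each of these shells contains a point $x\in\Omega$ with $d(x)\ge cr$. For these points,
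$$V(x)=V(x,cr)\asymp V(z,cr)\ge e^{-H(z,0)}>0.$$

**(ii)** Polar coordinates give $H(0,r)=\gamma_\Gamma\log\Phi(r)+O(1)$. If $d(x)\ge c|x|$, then $V(x)=V(x,c|x|)\asymp V(0,|x|)$ by (4.1) and (4.2).

**(iii)** Let $x\in\Omega$ and $d=d(x)$. Let $\nu$ be the outer normal at a nearest boundary point, and let $\Pi=\{y:y\cdot\nu>0\}$. For $d\le s\le2$, the set of $y\in B_s$ with $1_{\Omega^c}(x+y)\ne1_\Pi(y)$ has measure at most $C(d/s+s^a)s^N$. Since $k$ is even,
$$\int_{\Pi\cap\{d<|y|<r\}}\frac{k(y)}{\Phi(|y|)}\,dy=\frac12\log\frac{\Phi(d)}{\Phi(r)}\qquad(d\le r\le1).$$
Put $\psi(x)=H(x,0)-\frac12\log\Phi(d(x))$. Summing the errors over dyadic values of $s$, we get

$$\psi(x)=H(x,r)-\tfrac12\log\Phi\big(\max(r,d(x))\big)+O(\ell(r))\qquad(0<r\le1). \tag{6.1}$$

For $r\le d(x)$ this holds with no error term.

Taking $r=1$ shows that $\psi$ is bounded. Then (6.1) gives $V(x,r)\ge c\,\ell(r)^{1/2}$. So Theorem 1(c) and (d) give $\|u/V\|_{\mathcal L^{1/2}(\Omega)}\le CF$.

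Next take $r=|x-z|\le1$, $R=\max(r,d(x))$ and $R'=\max(r,d(z))$. Then $|R-R'|\le r$, so
$$|\log\Phi(R)-\log\Phi(R')|\le C(r/R)\,\ell(R)\le C\ell(r).$$
With (6.1) and (4.2), this shows $|\psi(x)-\psi(z)|\le C\ell(|x-z|)$. Since $u\,\Phi(d)^{1/2}=(u/V)e^{-\psi}$, the first claim follows.

For $L_\Delta$ we have $\Phi\ell=2-\ell$. Also $|\ell(d(x))-\ell(d(z))|\le\ell(|x-z|)$, because $\ell$ is subadditive. This gives the second claim. The modulus $|\log\min(r,0.1)|^{-1}$ used in [CS, S] equals $\ell$ times a positive Lipschitz function of $\ell\in[0,1]$, so the claim holds for that normalization too.

Finally, take the functions (5.3) with $r=d(x)/2\to0$. For them $F\le C$, while
$$\|u/\ell(d)^{1/2}\|_{\mathcal L^\alpha(\Omega)}\ge c\,\ell(r)^{1/2-\alpha}.$$
This is unbounded when $\alpha>\frac12$. ∎

## 7. Proof of Theorem 3 and Corollary 4

For $x\in\Omega$ write $d=d(x)$ and $\rho=\frac14\min(d,1)$. Note that $\beta<\gamma\le1$.

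### Step 1: a weighted maximum principle

We show that

$$\|u\|_{0,\beta}\le C\|Lu\|_{0,\beta-1} \tag{7.1}$$

for bounded $u$ vanishing off $\Omega$, in either setting of Lemma 2.2. This step uses no regularity of $K$.

Since $\beta<\gamma$, we can choose $\kappa'<\kappa$ such that
$$\theta:=\lambda\kappa'-\Lambda(1-\kappa')\frac\beta{1-\beta}>0 .$$
By the definition of $\kappa$, there are $C$ and $r_0$ with $|B_r(x)\cap\Omega|\le(1-\kappa')|B_r|$ whenever $Cd\le r\le r_0$. Integrating by parts in the radius gives
$$n(s):=\int_{s<|y|<1,\ x+y\in\Omega}\frac{dy}{|y|^N}\le\sigma(1-\kappa')\log\frac1s+C\qquad(d\le s\le1).$$

Let $\varphi=1_\Omega\,\ell(d(\cdot))^\beta$, and suppose $d<1$. Then
$$L\varphi(x)\ge\lambda\ell(d)^\beta\Big(\sigma\kappa'\log\frac1d-C\Big)-\Lambda\int_{|y|<1,\ x+y\in\Omega}\frac{\ell(d+|y|)^\beta-\ell(d)^\beta}{|y|^N}\,dy .$$
Since $0\le(\ell^\beta)'(s)\le1/s$, replacing $d+|y|$ by $\max(d,|y|)$ changes the last integral by at most $C$. After this replacement, Fubini's theorem shows that the integral equals
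$$\int_d^1n(s)\,(\ell^\beta)'(s)\,ds\le\sigma(1-\kappa')\frac\beta{1-\beta}\,\ell(d)^{\beta-1}+C .$$
Hence $L\varphi\ge\sigma\theta\,\ell(d)^{\beta-1}-C$. The same bound holds trivially where $d\ge1$.

Normalize $\|Lu\|_{0,\beta-1}\le1$. Comparison with a multiple of $\varphi+Cb$ gives $\|u\|_\infty\le C$. For a large constant $M$ we have $(L+M)\varphi\ge c\,\ell(d)^{\beta-1}$ in $\Omega$, while $|(L+M)u|\le C\ell(d)^{\beta-1}$. A second comparison gives $|u|\le C\varphi$, which is (7.1).

### Step 2: boundedness of $L$

Let $u\in\mathcal L^{1+\alpha}_\beta$. For $t\ge1$ put $\mathcal N_t=t^{-\alpha}[u]_{1+\alpha,\beta}+t\|u\|_{0,\beta}$. We claim that

$$\int_{B_1}\frac{|u(x)-u(x+y)|}{|y|^N}\,dy\le C\mathcal N_t\,\ell(d)^{\beta-1}. \tag{7.2}$$

Split the integral at $|y|=\rho^t$ and $|y|=\rho$, noting that $\ell(\rho^t)\asymp\ell(d)/t$. On the inner ball use the seminorm. On the other two regions use $|u(x+y)|\le\|u\|_{0,\beta}\,\ell(d+|y|)^\beta$, together with $\log(\rho/\rho^t)\le Ct/\ell(d)$ and $\int_\rho^1\ell(s)^\beta\frac{ds}s\le C\ell(d)^{\beta-1}$. This proves (7.2).

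By (7.2) at $x+h$ and the hypothesis on $K$,

$$|\Delta_h(Lu)(x)-L(\Delta_hu)(x)|\le C\mathcal N_t\,\frac{W_h(x)}{\ell(|h|)}\qquad(|h|\le d/4). \tag{7.3}$$

The definition of the norm gives $|\Delta_hu|\le C\|u\|_{1+\alpha,\beta}W_h$ on $\mathbb R^N$. For $|h|\le\rho$, split $L(\Delta_hu)(x)$ at $|y|=|h|$. On the inner part use the seminorm of $u$ at $x$ and at $x+h$. On the outer part use (3.3). This gives
$$|L(\Delta_hu)(x)|\le C\|u\|_{1+\alpha,\beta}\,\frac{W_h(x)}{\ell(|h|)}.$$
For $\rho<|h|\le d/2$ we have $\ell(|h|)\asymp\ell(d)$, so (7.2) already controls $\Delta_h(Lu)(x)$. Since $W_h/\ell(|h|)=\ell(|h|)^\alpha\ell(d)^{\beta-1-\alpha}$, we conclude that $\|Lu\|_{\alpha,\beta-1}\le C\|u\|_{1+\alpha,\beta}$.

### Step 3: the a priori estimate

By (7.3) and Lemma 3.2 with $c_0=0$,
$$[u]_{1+\alpha,\beta}\le C\big([Lu]_{\alpha,\beta-1}+t^{-\alpha}[u]_{1+\alpha,\beta}+t\|u\|_{0,\beta}\big).$$
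Choose $t$ large to absorb the middle term. With (7.1), this gives

$$\|u\|_{1+\alpha,\beta}\le C\|Lu\|_{\alpha,\beta-1}. \tag{7.4}$$

### Step 4: surjectivity

First let $K\equiv\lambda$ and $f\in\mathcal L^\alpha_{\beta-1}$. Let $f_i$ be the truncation of $f$ at height $i$. By (7.1), $|Gf_i|\le C\|f\|_{0,\beta-1}\ell(d)^\beta$. A weak-$*$ limit $u$ obeys the same bound and solves $Lu=f$ in $\mathcal D'(\Omega)$. Applying Lemma 3.2 to multiples of $u^\delta$ and letting $\delta\to0$, as in Section 3, gives $u\in\mathcal L^{1+\alpha}_\beta$.

For general $K$, estimate (7.4) holds uniformly for the kernels $(1-s)\lambda+sK$ with $0\le s\le1$. The method of continuity shows that $L$ is onto.

### Step 5: sharpness

Let $\Omega$ be smooth away from $0$ and coincide near $0$ with a cone $\Gamma$ whose complement is a convex circular cone or a half-space. Then $\kappa=|S^{N-1}\setminus\Gamma|/\sigma$. Take $K(y)=\Lambda$ on $\Gamma$ and $K(y)=\lambda$ elsewhere, so that $\gamma_\Gamma=\gamma$.

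By Corollary 2(ii), the only bounded solution of $Lu=1$ is comparable to $\ell(d)^\gamma$ near $0$ along a ray in $\Gamma$. So for $\gamma<\beta\le1$, the function $1\in\mathcal L^\alpha_{\beta-1}$ has no preimage in $\mathcal L^{1+\alpha}_\beta$. ∎

### Proof of Corollary 4

Let $u=Gf$ with $\|f\|_\infty\le1$, and let $|h|\le1$. If $d(x)\ge|h|^{1/2}$, Theorem 1(b) gives $|\Delta_hu(x)|\le C\ell(|h|)$. Otherwise (7.1) gives
$$|\Delta_hu(x)|\le C\ell(2|h|^{1/2})^\beta\le C\ell(|h|)^\beta.$$
Together with Theorem 1(a), this shows that $G:Y\to X$ is bounded. Now apply the Riesz–Schauder theorem to the equivalent equation $u+GTu=Gf$ in $X$. ∎

## 8. Proof of Theorem 5

Normalize $|u|\le1$ and $|Lu|\le1$. Translate a given point of $B_{1/2}$ to the origin, so that $|Lu|\le1$ still holds in $B_{1/2}$. With $r_n=e^{-n}$, it suffices to prove
$$\operatorname{osc}_{B_{r_n}}u\le Cn^{-\alpha_*}.$$

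Let $\langle\cdot\rangle_i$ denote the mean over $B_{r_i}\setminus B_{r_{i+1}}$ with respect to the probability measure $\sigma^{-1}|y|^{-N}dy$. Let $p(t)=\max(\lambda t,\Lambda t)$, which is convex and strictly increasing. Put $M_n=\sup_{B_{r_n}}u$ and $m_n=\inf_{B_{r_n}}u$.

### Step 1: two inequalities

There is a constant $C_1$ such that, for all $n\ge1$,

$$\sum_{i=0}^{n-1}\langle p(u-M_n)\rangle_i\ge-C_1,\qquad \sum_{i=0}^{n-1}\langle p(m_n-u)\rangle_i\ge-C_1. \tag{8.1}$$

This is trivial for $n=1$. For $n\ge2$, let $r=r_n$ and take $\eta\in C_c^\infty(B_{2r})$ with $0\le\eta\le1$, $\eta=1$ on $B_r$ and $|\nabla\eta|\le C/r$. The function $u+3\eta$ attains its global maximum at some $x\in B_{2r}$. There $u(x)\ge M_n$ and $u(x+y)-u(x)\le C|y|/r$. Therefore
$$-1\le-Lu(x)\le C+\int_{r<|y|<1}p\big(u(x+y)-M_n\big)\frac{dy}{|y|^N}.$$
By (2.3), replacing $x$ by $0$ changes the integral by at most $C$. This proves the first inequality. The second follows by considering $-u$.

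### Step 2: nested intervals

We construct nested intervals $[Q_n,P_n]\supset[m_n,M_n]$, starting from $P_0=-Q_0=1+C_1/\lambda$. Suppose they have been constructed for all $i<n$. Choose $\theta_i\in[0,1]$ with $\langle u\rangle_i=\theta_iP_i+(1-\theta_i)Q_i$, and define

$$A_n=\sum_{i<n}\big(\Lambda\theta_i+\lambda(1-\theta_i)\big),\qquad A_nP_n=C_1+\sum_{i<n}\big(\Lambda\theta_iP_i+\lambda(1-\theta_i)Q_i\big),$$

$$D_n=\sum_{i<n}\big(\lambda\theta_i+\Lambda(1-\theta_i)\big),\qquad D_nQ_n=-C_1+\sum_{i<n}\big(\lambda\theta_iP_i+\Lambda(1-\theta_i)Q_i\big).$$

Both $P_n$ and $Q_n$ lie in $[Q_{n-1},P_{n-1}]$. For $n=1$, clearly $P_1\ge Q_0$, and
$$A_1(P_1-P_0)=C_1-\lambda(P_0-\langle u\rangle_0)\le0.$$
The argument for $Q_1$ is symmetric. For $n=i+1\ge2$, the claim follows from $A_n,D_n\ge\lambda$ and the identities

$$P_{i+1}=P_i-\frac{\lambda(1-\theta_i)}{A_{i+1}}(P_i-Q_i),\qquad Q_{i+1}=Q_i+\frac{\lambda\theta_i}{D_{i+1}}(P_i-Q_i). \tag{8.2}$$

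Thus $Q_i\le P_n\le P_i$ for all $i<n$. By convexity of $p$,
$$\sum_{i<n}\langle p(u-P_n)\rangle_i\le\sum_{i<n}\big(\Lambda\theta_i(P_i-P_n)+\lambda(1-\theta_i)(Q_i-P_n)\big)=-C_1 .$$
Comparing with (8.1) gives $M_n\le P_n$. In the same way $m_n\ge Q_n$. This completes the induction.

### Step 3: the rate

By (8.2),
$$P_n-Q_n\le Ce^{-\lambda\Sigma_n},\qquad \Sigma_n=\sum_{i=1}^{n-1}\Big(\frac{1-\theta_i}{A_{i+1}}+\frac{\theta_i}{D_{i+1}}\Big).$$
The definitions of $A_i$ and $D_i$ give
$$(\Lambda-\lambda)(1-\theta_i)=\Lambda-(A_{i+1}-A_i),\qquad (\Lambda-\lambda)\theta_i=\Lambda-(D_{i+1}-D_i).$$
Since $A_i+D_i=(\Lambda+\lambda)i$, we have $1/A_i+1/D_i\ge4/((\Lambda+\lambda)i)$. Moreover,
$$\sum_{i=1}^{n-1}\frac{A_{i+1}-A_i}{A_{i+1}}\le\log\frac{A_n}{A_1}\le\log n+C,$$
and the same holds for $D_i$. Therefore
$$\Sigma_n\ge\frac1{\Lambda-\lambda}\Big(\frac{4\Lambda}{\Lambda+\lambda}-2\Big)\log n-C=\frac{2\log n}{\Lambda+\lambda}-C .$$
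Hence $P_n-Q_n\le Cn^{-\alpha_*}$, as required.

### Step 4: optimality

Write $\alpha=\alpha_*$. For $0<\delta<\frac12$, let $\chi(x)=\max(-1,\min(x_1/\delta,1))$, and set
$$u(x)=\chi(x)\,\ell(|x_1|+\delta)^\alpha,\qquad K(x,y)=\frac{\Lambda+\lambda}2+\frac{\Lambda-\lambda}2\,\chi(x)\operatorname{sgn}y_1 .$$
We show that $|Lu|\le C$ uniformly in $\delta$.

Let $s=|x_1|+\delta$. Since $|u|\le1$ and $|\nabla u|\le C/s$ on $B_{s/2}(x)$, the region $|y|<s$ contributes $O(1)$ to $Lu(x)$. So we may assume $s<1$.

On $s<|y|<1$, replacing $u(x+y)$ by $\operatorname{sgn}(y_1)\ell(|y|)^\alpha$ changes the integral by $O(1)$. Indeed, the set $\{|y|>s,\ |y_1|\le2s\}$ has bounded measure with respect to $|y|^{-N}dy$. Where $|y_1|>2s$, the difference is at most $C\ell(|y|)^{1+\alpha}\log(2|y|/|y_1|)$, which is integrable against $|y|^{-N}$ on $B_1$.

The terms that are odd in $y_1$ now cancel, and we obtain
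$$Lu(x)=\frac\sigma2\,\chi(x)\,\ell(s)^{\alpha-1}\Big(\Lambda+\lambda-\frac{\Lambda-\lambda}{1-\alpha}\Big)+O(1)=O(1),$$
because $1-\alpha=(\Lambda-\lambda)/(\Lambda+\lambda)$.

On the other hand, $u(\delta e_1)-u(0)=\ell(2\delta)^{\alpha_*}$. Letting $\delta\to0$ rules out every larger exponent. ∎
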